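\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}^{N-1}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title[From Ohta-Kawasaki to nonlocal Mullins-Sekerka: a short proof]
{A short proof of the convergence of the Ohta-Kawasaki equation to the
nonlocal Mullins-Sekerka law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
N.~Q.~Le proved that, in space dimensions $N\leq 3$, solutions of the
Ohta-Kawasaki equation with well-prepared initial data converge to the nonlocal
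Mullins-Sekerka motion if the limiting interface is of class $C^{3}$. We give a
short proof which uses no varifold theory and is valid in every dimension.
Instead of determining the multiplicity of the interface, we show with two test
vector fields that the error in the Gibbs-Thomson relation is bounded by the
energy excess. Gronwall's lemma then forces the excess to vanish.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Ohta-Kawasaki equation}
Let $\Omega\subset\R^{N}$, $N\geq 2$, be a bounded smooth domain and let
$\lambda\geq 0$. Put $W(u)=\frac12(1-u^{2})^{2}$ and $f=W'$. We write
$\overline{u}$ for the mean of a function $u$ over $\Omega$, and $v[u]$ for the
solution with mean zero of the homogeneous Neumann problem for
$-\Delta v=u-\overline{u}$. We study the limit $\e\searrow 0$ in the
Ohta-Kawasaki model \cite{OK} of diblock copolymer melts,
\begin{equation}\label{OKeq}
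\left\{
\begin{alignedat}{2}
\partial_{t}u^{\e}&=-\Delta w^{\e}&&\text{in }\Omega\times(0,\infty),\\
w^{\e}&=\e\Delta u^{\e}-\e^{-1}f(u^{\e})-\lambda v[u^{\e}]\qquad
 &&\text{in }\Omega\times[0,\infty),\\
\partial_{n}u^{\e}&=\partial_{n}w^{\e}=0
 &&\text{on }\partial\Omega\times[0,\infty),\\
u^{\e}(\cdot,0)&=u^{\e}_{0}&&\text{in }\Omega.
\end{alignedat}
\right.
\end{equation}
This is the $H^{-1}$ gradient flow of the energy
\[
E_{\e}(u)=\int_{\Omega}e_{\e}(u)\,dx
+\frac{\lambda}{2}\int_{\Omega}\abs{\nabla v[u]}^{2}dx,
\qquad e_{\e}(u)=\frac{\e}{2}\abs{\nabla u}^{2}+\frac{1}{\e}W(u).
\]

\subsection{The nonlocal Mullins-Sekerka law}
The Gamma-limit of $E_{\e}$ is
\[
E(u)=\sigma\int_{\Omega}\abs{\nabla u}
+\frac{\lambda}{2}\int_{\Omega}\abs{\nabla v[u]}^{2}dx,
\qquad u\in BV(\Omega,\{-1,1\}),\quad \sigma=\frac23 .
\]
The interface of $u$ is $\Gamma=\partial\{u=1\}\cap\Omega$. When it is smooth,
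$n$ denotes its unit normal pointing into $\{u=1\}$, and
$\kappa=\dv_{\Gamma}n$ its mean curvature. We set
$[\partial_{n}w]=\partial_{n}w^{+}-\partial_{n}w^{-}$, where $w^{\pm}$ is the
restriction of $w$ to $\{u=\pm1\}$. A family $u(t)$, with interfaces $\Gamma(t)$
and normal velocity $\partial_{t}\Gamma$, moves by the nonlocal Mullins-Sekerka
law if
\begin{equation}\label{MS}
\left\{
\begin{alignedat}{2}
\Delta w&=0&&\text{in }\Omega\setminus\Gamma(t),\\
\partial_{n}w&=0&&\text{on }\partial\Omega,\\
w&=\sigma\kappa-\lambda v[u(t)]\qquad&&\text{on }\Gamma(t),\\
\partial_{t}\Gamma&=\tfrac12[\partial_{n}w]&&\text{on }\Gamma(t).
\end{alignedat}
\right.
\end{equation}
The first three lines determine $w(t)$ from $u(t)$. Since
$\partial_{t}u=-2\,\partial_{t}\Gamma\,\delta_{\Gamma}$ and
$\Delta w=[\partial_{n}w]\,\delta_{\Gamma}$, the last line says that
$\partial_{t}u=-\Delta w$. As in \cite{Le}, we verify it in the sense of
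distributions. For classical solutions of \eqref{MS}, see \cite{EN,DK}.

\subsection{Related and previous results}
Nishiura and Ohnishi \cite{NO} derived \eqref{MS} formally. The limit was
justified in one dimension by Fife and Hilhorst \cite{FH}, and for radial
solutions by Henry \cite{Henry}. For $\lambda=0$, the Cahn-Hilliard case,
Alikakos, Bates and Chen \cite{ABC} treated specially constructed initial data,
and Chen \cite{Chen} obtained a varifold formulation for general data.

The closest work is that of Le \cite{LeCH,Le}, who applied the scheme of Sandier
and Serfaty \cite{SS} for the Gamma-convergence of gradient flows. Theorem~1.1
of \cite{Le} gives the convergence of \eqref{OKeq} to \eqref{MS} for $N\leq3$,
well-prepared data and a smooth limiting interface. The difficulty is the
Gibbs-Thomson relation, the third line of \eqref{MS}. Luckhaus and Modica
\cite{LM} derived this relation from the convergence of the energies, which is
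not known in advance at positive times. Le therefore first shows that the
interface has multiplicity one. He uses Tonegawa's rectifiability and
integrality theorem \cite{To}, which is the source of the restriction $N\leq3$,
R\"oger's locality theorem \cite{Ro}, and a constancy theorem of Sch\"atzle that
rests on Brakke's perpendicularity theorem.

More recently, for $\lambda=0$ and $N\leq 3$, Fischer, Hensel, Laux and Simon
\cite{FHLS} proved weak-strong uniqueness for the weak solutions of Hensel and
Stinson \cite{HS}. They address a harder problem, since their weak solution is
not assumed to be smooth. Their argument also works with integral varifolds.

\subsection{Main result}
We keep the standing assumptions of \cite{Le}:
\begin{equation}\label{standing}
E_{\e}(u^{\e}_{0})\leq M<\infty,\qquad
\abs{\overline{u^{\e}_{0}}}\leq m<1.
\end{equation}
To quantify $C^{3}$ regularity, we call $u\in BV(\Omega,\{-1,1\})$
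\emph{$K$-regular} if $\Gamma$ is a nonempty finite union of disjoint closed
$C^{3}$ hypersurfaces, $\dist(\Gamma,\partial\Omega)\geq 1/K$, and the signed
distance $d=u\dist(\cdot,\Gamma)$ is $C^{3}$ in $\{\abs{d}<1/K\}$, with
$\abs{\nabla^{2}d}+\abs{\nabla^{3}d}\leq K$ there.

\begin{theorem}\label{main}
Let $N\geq2$ and let $(u^{\e},w^{\e})$ be smooth solutions of \eqref{OKeq}
satisfying \eqref{standing}. Along a subsequence, $u^{\e}(t)$ converges in
$L^{2}(\Omega)$ to some $u(t)\in BV(\Omega,\{-1,1\})$ for every $t\geq0$.
Let $0<T_{*}\leq\infty$ and assume:
\begin{itemize}
\item[(A1)] The data are well-prepared: $E_{\e}(u^{\e}_{0})\to E(u(0))$.
\item[(A2)] The limiting interface is regular, in the following sense.
\begin{itemize}
\item[(a)] For each $T<T_{*}$ there is $K$ such that $u(t)$ is $K$-regular for
all $t\in[0,T]$.
\item[(b)] If $T_{*}<\infty$, then $t\mapsto\int_{\Omega}\abs{\nabla u(t)}$ is
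left continuous at $T_{*}$.
\end{itemize}
\end{itemize}
Then $u$ moves by the law \eqref{MS} on $[0,T_{*})$, and
$E_{\e}(u^{\e}(t))\to E(u(t))$ for all $t<T_{*}$. Moreover, $w^{\e}$ converges
to the function $w$ of \eqref{MS} strongly in $L^{2}((0,T),H^{1}(\Omega))$ for
every finite $T\leq T_{*}$.
\end{theorem}

\begin{remark}
Theorem~1.1 of \cite{Le} is the case where $N\leq3$ and $T_{*}$ is the first
time of collision, or of exit from $\Omega$, for the classical solution of
\eqref{MS}. This description of $T_{*}$ plays no role below. If $T_{*}=\infty$
one has to restrict to bounded time intervals, because the potential $w$ of a
stationary sphere is not square integrable in time.
\end{remark}

\begin{remark}
In \cite{Le}, (A2) asks that the space-time track of $\Gamma(t)$ be a
$C^{3,\alpha}$ hypersurface, that is, $C^{3}$ in space and $C^{\alpha}$ in time.
We understand this in the usual way, with locally bounded norms, so the spatial
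part is (a). The temporal part is made explicit in \cite[Proposition~4.1]{Le} as
H\"older continuity of the area, and the proof in \cite[Section~6]{Le} invokes
it on the closed interval $[0,T_{*}]$. Condition (b) is all that we retain of
it. We use (b) only to include the endpoint $T=T_{*}$ in the last assertion.
Everything else follows from (A1) and (a).
\end{remark}

\subsection{Ideas of the proof}
We follow the energy excess
\begin{equation}\label{excess}
D(t)=\limsup_{\e\to0}E_{\e}(u^{\e}(t))-E(u(t))\geq 0.
\end{equation}

\noindent{\bf 1.} The main new point is that the Gibbs-Thomson relation holds in
$L^{1}(\Gamma)$ up to an error $CD$, however the excess energy is distributed.
This follows by inserting two vector fields in the stress identity used in
\cite{LM}. We also need the discrepancy to be nonpositive in the limit. That
fact is due to Chen \cite[Theorem~3.6]{Chen}. We prove it in a few lines, by an
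integrated variant of Modica's gradient estimate \cite{Mo85}.

\smallskip
\noindent{\bf 2.} As a consequence, the lower bound on the slope required in
\cite{SS} holds with an error of order $D\log(1/D)$. The idea of allowing errors
controlled by the excess, and of removing them by Gronwall's lemma, is already
in \cite{SS}. The logarithm appears because $\kappa$ is only $C^{1}$. It is
harmless, as in Yudovich's uniqueness theorem \cite{Yu}.

\smallskip
\noindent{\bf 3.} To differentiate $E(u(t))$ we extend the normal to a vector
field of length at most one, as in the relative entropy method (see
\cite{FHLS}). We then argue as in the chain rule for convex functionals
\cite{Br}. No time regularity of $\Gamma(t)$ is needed.

\smallskip
Apart from textbook analysis and linear elliptic estimates, the only result we
quote is the Modica-Mortola theorem. Section~\ref{grsec} contains the a priori
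bounds and the chain rule, Section~\ref{DGsec} the static inequalities, and
Section~\ref{pfsec} the proof of Theorem~\ref{main}.

\smallskip
\noindent{\it Note on constants and notation.} We write $\norm{\cdot}$ and
$\langle\cdot,\cdot\rangle$ for the norm and the inner product of
$L^{2}(\Omega)$. Constants $C$ never depend on $\e$, nor on the parameters
$\delta$, $r$, $j$, $J$ introduced below.

\section{The gradient flow structure of the two equations}\label{grsec}

\subsection{The Ohta-Kawasaki functional}
We use the Modica-Mortola theorem in the following form \cite{Mo87,St}. If
$E_{\e}(u^{\e})$ is bounded, then a subsequence of $u^{\e}$ converges in
$L^{2}(\Omega)$ to some $u\in BV(\Omega,\{-1,1\})$, and along any such
subsequence
\begin{equation}\label{MM}
\liminf_{\e\to0}\int_{\Omega}\varphi\,e_{\e}(u^{\e})\,dx
\geq\sigma\int_{\Omega}\varphi\,\abs{\nabla u}
\qquad\text{for }0\leq\varphi\in C(\overline{\Omega}).
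\end{equation}
Since $v[u^{\e}]\to v[u]$ in $H^{1}(\Omega)$, it follows that
$\liminf E_{\e}(u^{\e})\geq E(u)$.

Throughout we put
\[
k^{\e}=\e\Delta u^{\e}-\e^{-1}f(u^{\e})=w^{\e}+\lambda v[u^{\e}].
\]
The divergence of $e_{\e}(u^{\e})I-\e\nabla u^{\e}\otimes\nabla u^{\e}$ is
$-k^{\e}\nabla u^{\e}$. This gives the stress identity: for
$X\in C^{1}_{c}(\Omega,\R^{N})$,
\begin{equation}\label{stress}
\int_{\Omega}\bigl(e_{\e}(u^{\e})I-\e\nabla u^{\e}\otimes\nabla u^{\e}\bigr)
:\nabla X\,dx=-\int_{\Omega}u^{\e}\dv(k^{\e}X)\,dx.
\end{equation}
Solutions of \eqref{OKeq} also satisfy the energy identity
\begin{equation}\label{energy}
E_{\e}(u^{\e}(t))+\int_{0}^{t}\norm{\nabla w^{\e}}^{2}ds
=E_{\e}(u^{\e}_{0})\leq M.
\end{equation}
The next lemma is standard; compare \cite[Section~3]{Chen}.

\begin{lemma}\label{compact}
Assume \eqref{standing}. Along a subsequence, the following hold.

(i) For every $t\geq0$, $u^{\e}(t)\to u(t)\in BV(\Omega,\{-1,1\})$ in
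$L^{2}(\Omega)$. There is $z\in L^{2}((0,\infty),H^{1}(\Omega))$ such that
$\nabla w^{\e}\rightharpoonup\nabla z$ in $L^{2}(\Omega\times(0,\infty))$ and
\begin{equation}\label{weak}
\langle u(s)-u(t),\phi\rangle
=\int_{t}^{s}\langle\nabla z(\tau),\nabla\phi\rangle\,d\tau
\qquad\text{for }s,t\geq0,\ \phi\in H^{1}(\Omega).
\end{equation}

(ii) For every $T<\infty$ there is $C$ such that, for all small $\e$,
\begin{equation}\label{mean}
\norm{w^{\e}(t)}_{H^{1}(\Omega)}\leq C\bigl(1+\norm{\nabla w^{\e}(t)}\bigr)
\qquad\text{for }t\in[0,T].
\end{equation}
\end{lemma}

\begin{proof}
(i) By \eqref{OKeq}, the pair $(u^{\e},w^{\e})$ satisfies \eqref{weak}. Hence,
by \eqref{energy}, the maps $t\mapsto u^{\e}(t)$ are uniformly
$\frac12$-H\"older into $H^{1}(\Omega)^{*}$. They are bounded in
$L^{2}(\Omega)$, which embeds compactly in $H^{1}(\Omega)^{*}$. By the
Arzel\`a-Ascoli theorem, a subsequence converges in $H^{1}(\Omega)^{*}$, locally
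uniformly in $t$. At each $t$, the Modica-Mortola theorem improves this to
$L^{2}$ convergence, with a limit in $BV(\Omega,\{-1,1\})$. For $z$ we take a
weak limit of $w^{\e}-\overline{w^{\e}}$.

(ii) Fix $t_{0}\in[0,T]$. Mass is conserved, so $u(t_{0})$ is not constant, and
there is $X\in C^{\infty}_{c}(\Omega,\R^{N})$ with
$\langle u(t_{0}),\dv X\rangle=2$. By the uniform convergence above,
$\langle u^{\e}(t),\dv X\rangle\geq1$ for $t$ near $t_{0}$ and $\e$ small.
Write $k^{\e}=\overline{k^{\e}}+(k^{\e}-\overline{k^{\e}})$ in \eqref{stress}.
For these $t$ and $\e$, Poincar\'e's inequality gives
\[
\abs{\overline{w^{\e}}}=\abs{\overline{k^{\e}}}
\leq C(1+\norm{\nabla k^{\e}})\leq C(1+\norm{\nabla w^{\e}}).
\]
Finitely many such neighborhoods cover $[0,T]$, and \eqref{mean} follows.
\end{proof}

\subsection{The nonlocal area functional}\label{areasec}
Let $u$ be $K$-regular. For $g\in H^{1}(\Omega)$, let $\tilde g$ minimize the
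Dirichlet integral among the functions in $H^{1}(\Omega)$ that equal $g$ on
$\Gamma$. The map $g\mapsto\tilde g$ is linear, $\tilde g$ is harmonic in
$\Omega\setminus\Gamma$, and $\partial_{n}\tilde g=0$ on $\partial\Omega$.

Fix $\zeta\in C^{\infty}_{c}((-1,1),[0,1])$ equal to $1$ near $0$, and set
\begin{equation}\label{defh}
\xi=\zeta(Kd)\nabla d\in C^{2}_{c}(\Omega,\R^{N}),\qquad
h=\sigma\dv\xi-\lambda v[u].
\end{equation}
Then $\abs{\xi}\leq1$, and on $\Gamma$ we have $\xi=n$ and
$h=\sigma\kappa-\lambda v[u]$. Thus \emph{the function $w$ in \eqref{MS} is
$\tilde h$}. Since $\abs{u}=1$, the $W^{2,p}$ estimate bounds $v[u]$ in
$C^{1}(\overline\Omega)$. Therefore
\begin{equation}\label{hbound}
\norm{\xi}_{C^{2}}+\norm{h}_{C^{1}}\leq C,\qquad
2\HH(\Gamma)=\int_{\Omega}\abs{\nabla u}=-\langle u,\dv\xi\rangle\leq C,
\end{equation}
with $C=C(K,\Omega,\lambda)$.

\begin{lemma}\label{chain}
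Let $u$ and $z$ be as in Lemma \ref{compact}, and suppose that $u(t)$ is
$K$-regular for all $t\in[0,T]$. Define $h(t)$ by \eqref{defh} and let
$w(t)=\tilde h(t)$. Then $E(u(t))$ is absolutely continuous on $[0,T]$ and
\[
\frac{d}{dt}E(u(t))=-\langle\nabla z(t),\nabla w(t)\rangle
\qquad\text{for a.e. }t.
\]
\end{lemma}

\begin{proof}
We have $\int_{\Omega}\abs{\nabla u(s)}\geq-\langle u(s),\dv\xi(t)\rangle$, with
equality for $s=t$. The nonlocal term of $E$ is convex, with differential
$\lambda v[u]$. Hence
\begin{equation}\label{subgrad}
E(u(s))-E(u(t))+\langle u(s)-u(t),h(t)\rangle\geq0
\qquad\text{for }s,t\in[0,T].
\end{equation}
Exchanging $s$ and $t$ and using \eqref{weak} and \eqref{hbound}, we get
$\abs{E(u(s))-E(u(t))}\leq C\int_{t}^{s}\norm{\nabla z}\,d\tau$ for $t<s$.
This proves absolute continuity.

Let $t\in(0,T)$ be a Lebesgue point of $z$ at which $E(u(\cdot))$ is
differentiable. The left side of \eqref{subgrad} is minimal at $s=t$, so
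$\frac{d}{dt}E(u(t))=-\langle\nabla z(t),\nabla h(t)\rangle$.

It remains to replace $h$ by $w$. The function $\phi=w(t)-h(t)$ vanishes on
$\Gamma(t)$, so $\psi_{\pm}=u(t)\abs{\phi}\pm\phi$ belong to $H^{1}(\Omega)$.
Since $u(t)\psi_{\pm}\geq0$ and $\abs{u(s)}=1$, the functions
$s\mapsto\langle u(s),\psi_{\pm}\rangle$ are maximal at $s=t$. By \eqref{weak},
$\langle\nabla z(t),\nabla\psi_{\pm}\rangle=0$. Subtracting these two equalities
gives $\langle\nabla z(t),\nabla\phi\rangle=0$.
\end{proof}

\section{An inequality \`a la De Giorgi with an error term}\label{DGsec}

There is no time variable in this section. The functions $u^{\e}$ are smooth, and
$w^{\e}$ is defined by the second line of \eqref{OKeq}. The following statement
takes the place of \cite[Lemma~4.1]{Le}.

\begin{lemma}[Main Lemma]\label{mainlemma}
Let $u$ be $K$-regular and let $h$ be given by \eqref{defh}. Suppose that
$u^{\e}\to u$ in $L^{2}(\Omega)$, that $w^{\e}\rightharpoonup w_{*}$ in
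$H^{1}(\Omega)$, and that
$\limsup_{\e\to0}E_{\e}(u^{\e})\leq E(u)+D$ with $D<\infty$. Then
\begin{equation}\label{GT}
\norm{w_{*}-h}_{L^{1}(\Gamma)}\leq CD,
\end{equation}
and, for every integer $J\geq1$,
\begin{equation}\label{slope}
\liminf_{\e\to0}\norm{\nabla w^{\e}}^{2}
\geq\norm{\nabla\tilde h}^{2}-C\bigl(JD+2^{-J}\bigr).
\end{equation}
The constant $C$ depends only on $K$, $\Omega$ and $\lambda$.
\end{lemma}

The proof uses two lemmas. The first gives the sign of the discrepancy.

\begin{lemma}\label{discrep}
If $E_{\e}(u^{\e})$ and $\norm{k^{\e}}_{H^{1}(\Omega)}$ are bounded, then
\[
\bigl(\e\abs{\nabla u^{\e}}^{2}-e_{\e}(u^{\e})\bigr)_{+}\to0
\qquad\text{in }L^{1}_{\rm loc}(\Omega).
\]
\end{lemma}

\begin{proof}
We drop the superscript $\e$ and put $a=\e\abs{\nabla u}$, $b=1-u^{2}$ and
$P=a-b$. The energy bound gives $\norm{a}+\norm{b}\leq C\sqrt{\e}$. We have
$\e^{2}\Delta u=f(u)+\e k$, where $f(u)=-2ub$ and $f'(u)=4u^{2}-2b$. Therefore
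\begin{align*}
\e^{2}\Delta a&\geq(4u^{2}-2b)a-\e^{2}\abs{\nabla k},\\
\e^{2}\Delta b&=4u^{2}b-2a^{2}-2\e uk.
\end{align*}
The first line holds in the sense of distributions. It is Kato's inequality for
$F=\e\nabla u$, obtained by letting $\tau\searrow0$ in
$\Delta(\abs{F}^{2}+\tau)^{1/2}\geq(\abs{F}^{2}+\tau)^{-1/2}F\cdot\Delta F$.
Subtracting the two lines, we find
\[
\e^{2}\Delta P\geq G:=(4u^{2}+2a)P-\e^{2}\abs{\nabla k}+2\e uk.
\]
Where $P>0$ we have $4u^{2}+2a\geq4u^{2}+2b=2+2u^{2}$. So Young's inequality
gives $GP_{+}\geq P_{+}^{2}-\e^{4}\abs{\nabla k}^{2}-\e^{2}k^{2}$.

Let $\eta\in C^{\infty}_{c}(\Omega,[0,1])$. Testing with the Lipschitz function
$\eta^{2}P_{+}$, we obtain
\[
\norm{\eta P_{+}}^{2}
\leq C\e^{2}-\e^{2}\langle\nabla P,\nabla(\eta^{2}P_{+})\rangle
\leq C\e^{2}+\e^{2}\norm{P_{+}\nabla\eta}^{2}\leq C_{\eta}\e^{2}.
\]
Finally,
\[
\bigl(\e\abs{\nabla u}^{2}-e_{\e}(u)\bigr)_{+}
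=\frac{(a^{2}-b^{2})_{+}}{2\e}\leq\frac{P_{+}\,(a+\abs{b})}{2\e}.
\]
By the Cauchy-Schwarz inequality, the integral of the right side against $\eta$
is at most $C_{\eta}\sqrt{\e}$.
\end{proof}

The second lemma is Dirichlet's principle for competitors with inexact boundary
values.

\begin{lemma}\label{dirichlet}
Let $u$ be $K$-regular and let $h$ be given by \eqref{defh}. There is
$C=C(K,\Omega,\lambda)$ such that, for all $\omega\in H^{1}(\Omega)$ and all
integers $J\geq1$,
\[
\norm{\nabla\omega}^{2}\geq\norm{\nabla\tilde h}^{2}
-C\bigl(J\norm{\omega-h}_{L^{1}(\Gamma)}+2^{-J}\bigr).
\]
\end{lemma}

\begin{proof}
If $g$ is smooth on $\R^{N}$, then $\abs{\tilde g}\leq\norm{g}_{\infty}$ by the
maximum principle, and $\tilde g$ is $C^{2}$ up to $\Gamma$ from either side.
The local boundary Schauder estimate \cite[Corollary~6.7]{GT}, rescaled to balls
centered on $\Gamma$ with radius comparable to $r$, gives
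\begin{equation}\label{schauder}
\sup_{\Gamma}\abs{\nabla\tilde g^{\pm}}
\leq C\sum_{i=0}^{3}r^{i-1}\norm{\nabla^{i}g}_{\infty}
\qquad\text{for }0<r\leq1.
\end{equation}
The constant does not depend on $r$, because magnifying $\Gamma$ only improves
its $C^{3}$ bounds.

Extend $h$ to a bounded Lipschitz function on $\R^{N}$, and let $h_{j}$ be its
mollification at scale $2^{-j}$. The functions $g_{0}=h_{0}$ and
$g_{j}=h_{j}-h_{j-1}$ satisfy
$\norm{\nabla^{i}g_{j}}_{\infty}\leq C2^{(i-1)j}$ for $0\leq i\leq3$. Apply
\eqref{schauder} to $g_{j}$ with $r=2^{-j}$ and sum over $0\leq j\leq J$. This
gives $\abs{[\partial_{n}\tilde h_{J}]}\leq CJ$ on $\Gamma$. By Green's formula,
\begin{equation}\label{low}
\abs{\langle\nabla\tilde h_{J},\nabla\phi\rangle}
\leq CJ\norm{\phi}_{L^{1}(\Gamma)}\qquad\text{for }\phi\in H^{1}(\Omega).
\end{equation}

The function $(h-h_{J})(1-2^{J}\abs{d})_{+}$ equals $h-h_{J}$ on $\Gamma$. Its
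gradient is bounded by $C$ and vanishes outside a set of measure $C2^{-J}$. By
minimality,
\begin{equation}\label{high}
\norm{\nabla(\tilde h-\tilde h_{J})}^{2}\leq C2^{-J}.
\end{equation}
Now take $\phi=\omega-\tilde h$. Then
\[
\norm{\nabla\omega}^{2}-\norm{\nabla\tilde h}^{2}
=\norm{\nabla\phi}^{2}+2\langle\nabla\tilde h,\nabla\phi\rangle
\geq2\langle\nabla\tilde h_{J},\nabla\phi\rangle
-\norm{\nabla(\tilde h-\tilde h_{J})}^{2},
\]
and we conclude by \eqref{low} and \eqref{high}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{mainlemma}]
Inequality \eqref{slope} follows from \eqref{GT}, weak lower semicontinuity and
Lemma~\ref{dirichlet} with $\omega=w_{*}$. We prove \eqref{GT}. Note that
$k^{\e}\rightharpoonup k:=w_{*}+\lambda v[u]$ in $H^{1}(\Omega)$, and that
$w_{*}-h=k-\sigma\kappa$ on $\Gamma$.

Along a subsequence, $e_{\e}(u^{\e})\,dx$ converges weakly to a Radon measure
$\mu$ on $\Omega$. By \eqref{MM} and the convergence of the nonlocal term,
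\begin{equation}\label{nu}
\mu=2\sigma\HH\lfloor\Gamma+\nu,\qquad\nu\geq0,\qquad\nu(\Omega)\leq D.
\end{equation}
We may assume that $\e\nabla u^{\e}\otimes\nabla u^{\e}\,dx$ converges as well.
Its limit is symmetric and nonnegative, and has trace at most $\mu$ by
Lemma~\ref{discrep}. So the limit is $A\mu$ for a symmetric matrix field $A$ with
$A\geq0$ and $\tr A\leq1$. Put $S=I-A$, so that $0\leq S\leq I$. Letting
$\e\to0$ in \eqref{stress}, we get
\[
\int_{\Omega}S:\nabla X\,d\mu=-\int_{\Omega}u\dv(kX)\,dx
=2\int_{\Gamma}k\,X\cdot n\,d\HH .
\]
Take $X=\beta(d/\delta)\varphi\xi$, where $\delta>0$, $\beta\in C^{1}(\R)$ and
$\varphi\in C^{1}(\overline\Omega)$. With
$q=\zeta(Kd)\,S\nabla d\cdot\nabla d\geq0$, this reads
\begin{equation}\label{test}
\frac1\delta\int_{\Omega}\beta'(d/\delta)\,\varphi q\,d\mu
+\int_{\Omega}\beta(d/\delta)\,S:\nabla(\varphi\xi)\,d\mu
=2\beta(0)\int_{\Gamma}k\varphi\,d\HH .
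\end{equation}

First choose $\beta=\tanh$ and $\varphi=1$. Since $\beta(0)=0$, the right side
vanishes, and so does the second integrand on $\Gamma$. Hence
\begin{equation}\label{normal}
\frac1\delta\int_{\Omega}\tanh'(d/\delta)\,q\,d\mu
\leq C\mu(\Omega\setminus\Gamma)\leq CD\qquad\text{for all }\delta>0.
\end{equation}
In particular $\int_{\Gamma}q\,d\mu\leq CD\delta$ for all $\delta$. Thus $q=0$,
that is $An\cdot n=1$, at $\mu$-almost every point of $\Gamma$. Since $A\geq0$
and $\tr A\leq1$, this forces $A=n\otimes n$ there. Consequently
\begin{equation}\label{tangential}
S:\nabla(\varphi\xi)=\dv_{\Gamma}(\varphi n)=\kappa\varphi
\qquad\mu\text{-a.e. on }\Gamma.
\end{equation}

Next choose $\beta=\tanh'$ and any $\varphi$ with $\abs{\varphi}\leq1$. Now
$\beta(0)=1$ and $\abs{\beta'}\leq2\tanh'$. By \eqref{normal}, the first term of
\eqref{test} is at most $CD$ in absolute value. As $\delta\to0$, the second term
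tends to $\int_{\Gamma}\kappa\varphi\,d\mu$, by dominated convergence and
\eqref{tangential}. In view of \eqref{nu}, we obtain
\[
2\,\Bigl\lvert\int_{\Gamma}(k-\sigma\kappa)\varphi\,d\HH\Bigr\rvert
\leq CD+\int_{\Gamma}\abs{\kappa}\,d\nu\leq CD.
\]
Taking the supremum over $\varphi$ gives \eqref{GT}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{pfsec}

\begin{proof}[Proof of Theorem \ref{main}]
Take the subsequence and the limits $u$, $z$ of Lemma~\ref{compact}. This proves
the first assertion. Now assume (A1) and (A2). For $t<T_{*}$ let
$w(t)=\tilde h(t)$, the solution of the first three lines of \eqref{MS}.

\smallskip
\noindent{\bf 1.} \emph{The excess vanishes.} Fix $T<T_{*}$. On $[0,T]$, the
function $D$ of \eqref{excess} is nonnegative, bounded and measurable. Define
\[
R(t)=\frac12\liminf_{\e\to0}\norm{\nabla w^{\e}(t)}^{2}
+\frac12\norm{\nabla z(t)}^{2}+\frac{d}{dt}E(u(t)).
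\]
It is integrable on $[0,T]$ by \eqref{energy}, Fatou's lemma and
Lemma~\ref{chain}. By \eqref{energy} and (A1),
\[
E(u(0))-E(u(t))-D(t)=\liminf_{\e\to0}\int_{0}^{t}\norm{\nabla w^{\e}}^{2}ds.
\]
We bound one half of the right side from below by Fatou's lemma, and the other
half by weak lower semicontinuity. The result is
\begin{equation}\label{upper}
D(t)+\int_{0}^{t}R\,ds\leq0\qquad\text{for all }t\in[0,T].
\end{equation}

For almost every $t$, the lower limit in $R(t)$ is finite. By \eqref{mean}, it
is attained along a subsequence, depending on $t$, on which $w^{\e}(t)$
converges weakly in $H^{1}(\Omega)$. We apply \eqref{slope} to this subsequence
and use Lemma~\ref{chain} to complete the square. For all $J\geq1$,
\begin{equation}\label{lower}
R(t)\geq\frac12\norm{\nabla z(t)-\nabla w(t)}^{2}
-C_{0}\bigl(JD(t)+2^{-J}\bigr),
\end{equation}
where $C_{0}>0$ is independent of $t\in[0,T]$ by (A2)(a). Hence
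\[
D(t)\leq C_{0}T2^{-J}+C_{0}J\int_{0}^{t}D\,ds
\qquad\text{for all }t\in[0,T],\ J\geq1.
\]
Suppose that $D=0$ on $[0,t_{0}]$, which is true for $t_{0}=0$ by (A1).
Gronwall's lemma gives
\[
D(t)\leq C_{0}T\,2^{-J}e^{C_{0}J(t-t_{0})}\qquad\text{for }t\in[t_{0},T].
\]
If $t-t_{0}\leq1/(2C_{0})$, the right side tends to $0$ as $J\to\infty$, because
$e^{1/2}<2$. After finitely many such steps, $D=0$ on $[0,T]$. Together with
\eqref{MM}, this shows that $E_{\e}(u^{\e}(t))\to E(u(t))$ for all $t<T_{*}$.

\smallskip
\noindent{\bf 2.} \emph{The motion law.} Since $D=0$, letting $J\to\infty$ in
\eqref{lower} gives $R\geq\frac12\norm{\nabla z-\nabla w}^{2}$ almost everywhere.
By \eqref{upper}, $\nabla z(t)=\nabla w(t)$ for almost every $t<T_{*}$. Thus
\eqref{weak} says that $\partial_{t}u=-\Delta w$, which is the last line of
\eqref{MS}.

\smallskip
\noindent{\bf 3.} \emph{Strong convergence.} Let now $T\leq T_{*}$ be finite. We
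have
\[
E(u(0))-E(u(T))=\int_{0}^{T}\norm{\nabla w}^{2}dt.
\]
For $T<T_{*}$ this follows from Lemma~\ref{chain} and Step~2. It extends to
$T=T_{*}$ by (A2)(b), since the nonlocal term is continuous in $t$ by
\eqref{weak}. By \eqref{energy}, (A1) and \eqref{MM},
\[
\limsup_{\e\to0}\int_{0}^{T}\norm{\nabla w^{\e}}^{2}dt
\leq E(u(0))-E(u(T))=\int_{0}^{T}\norm{\nabla w}^{2}dt.
\]
So the weak convergence $\nabla w^{\e}\rightharpoonup\nabla w$ in
$L^{2}(\Omega\times(0,T))$ is strong.

It remains to identify the additive constants. Every subsequence has a further
subsequence along which, for almost every $t$,
$\nabla w^{\e}(t)\to\nabla w(t)$ in $L^{2}(\Omega)$ and
$\norm{\nabla w^{\e}(t)}\leq\gamma(t)$, with a fixed $\gamma\in L^{2}(0,T)$. For
such $t$, the sequence $w^{\e}(t)$ is bounded in $H^{1}(\Omega)$ by
\eqref{mean}. It is therefore precompact in $H^{1}(\Omega)$, and each limit
point has the form $w(t)+c$ with $c\in\R$. Since $D(t)=0$, \eqref{GT} gives
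$c=0$. Hence $w^{\e}(t)\to w(t)$ in $H^{1}(\Omega)$ for almost every $t$. By
\eqref{mean} and dominated convergence, $w^{\e}\to w$ in
$L^{2}((0,T),H^{1}(\Omega))$. The limit does not depend on the further
subsequence, so the proof is complete.
\end{proof}

\end{document}
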